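\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\etal}{{et~al.}}
\newcommand{\len}[1]{\mathrm{len}(#1)}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Longest noncrossing spanning tree and\\ maximum weight triangulation are NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that two classical maximization problems on points in the Euclidean plane are strongly NP-hard.

(i) {\em Longest noncrossing spanning tree}: find a crossing-free spanning tree of maximum total length. Alon, Rajagopalan, and Suri (SoCG 1993) conjectured that this problem is NP-hard. We confirm their conjecture.

(ii) {\em Maximum weight triangulation}: find a triangulation of maximum total edge length. The minimization version was shown to be NP-hard by Mulzer and Rote, but the maximization version has remained open.

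One construction gives both results. It shows that, for every fixed $\delta>0$, it is NP-hard to approximate either problem within ratio $1-n^{-\delta}$. We complement this with a $(1-\varepsilon)$-approximation for both problems that runs in quasi-polynomial time.
\end{abstract}

\section{Introduction}

A shortest spanning tree of a planar point set never crosses itself, whereas a longest spanning tree typically has many crossings. The greedy algorithm finds either tree. It no longer applies when we ask for a tree that is long and noncrossing at the same time, and the complexity of this task has been unknown for more than thirty years.

Let $P$ be a set of $n$ points in the plane in {\em general position}, that is, with no three on a line. The {\em longest noncrossing spanning tree} (Max-NC-ST) problem asks for a noncrossing straight-line spanning tree of $P$ of maximum Euclidean length. If cycles are allowed, then every optimal solution is a triangulation of $P$, and we obtain the {\em maximum weight triangulation} (Max-WT) problem.

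\subsection{Related work on the longest noncrossing spanning tree}

Alon, Rajagopalan, and Suri \cite{Alon1995} introduced Max-NC-ST, conjectured that it is NP-hard, and showed that the longest star is a $0.5$-approximation. The hardness question appears in Eppstein's survey \cite{Eppstein2000} and is stated as open in \cite{Biniaz2020,Cabello2022}. Later work concentrated on the approximation ratio. It was raised to $0.502$ by Dumitrescu and T\'oth \cite{Dumitrescu2010}, to $0.503$ by Biniaz \etal~\cite{Biniaz2019}, to $0.512$ by Cabello \etal~\cite{Cabello2020}, to $0.519$ by Biniaz \cite{Biniaz2020}, and to $0.546$ by Cabello, Hoffmann, Klost, Mulzer, and Tkadlec \cite{Cabello2022}. The last paper also studies {\em flat} point sets, whose $y$-coordinates are negligible, and obtains ratio $2/3$ for them. Our hard instances are flat.

\subsection{Related work on the maximum weight triangulation}

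Minimum weight triangulation is NP-hard \cite{Mulzer2008} and has a quasi-polynomial-time approximation scheme \cite{Remy2009}. For Max-WT, neither a hardness proof nor a polynomial-time algorithm was known; see \cite{Cabello2022,Chin2004}. Constant ratios were obtained by Hu \cite{Hu2003,Hu2010} and by Chin, Qian, and Wang \cite{Chin2004}. The best of these is close to $1/4$.

\subsection{Our contributions and approach}

Our main results are the first two theorems below.

\begin{theorem}\label{tree-thr}
For every fixed $\delta>0$ it is NP-hard to approximate the longest noncrossing spanning tree within ratio $1-n^{-\delta}$. This holds for points in general position with integer coordinates bounded by a polynomial in $n$.
\end{theorem}

\begin{theorem}\label{tri-thr}
The same statement holds for the maximum weight triangulation.
\end{theorem}

In particular, both problems are strongly NP-hard, and they have no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$. The next theorem shows that $1-n^{-\delta}$ cannot be replaced by a constant smaller than $1$, unless every problem in NP can be solved in quasi-polynomial time.

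\begin{theorem}\label{scheme-thr}
For every $\varepsilon\in(0,1)$, a $(1-\varepsilon)$-approximation for either problem can be computed in $n^{O(\varepsilon^{-3}\log^5 n)}$ time.
\end{theorem}

Reductions for geometric minimization problems usually keep gadgets from interacting by placing them far apart. This fails here, because distant points are the ones that a solution wants to connect. Our replacement is a gadget that we call a {\em comb}. We put {\em anchors} near the lines $x=\pm1$, and two dense columns of {\em terminals} just left and right of $x=0$. Each terminal prefers an anchor on the far side, so its edge has to pass through the other column. If there are no crossings, then some edge going left and some edge going right are almost collinear. Together they act as one segment between two anchors, with a prescribed midpoint. An arithmetic choice of the anchors leaves at most three such segments, and so the comb encodes a discrete choice. We arrange the combs along a zigzag, at whose corners the choices interact.

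Theorem~\ref{scheme-thr} adapts the separator method of Adamaszek, Har-Peled, and Wiese \cite{Adamaszek2019} for independent sets of polygons, which Karpinski, Lingas, and Sledneu \cite{Karpinski2014} applied to counting triangulations. The additional observation is that acyclicity can be restored cheaply after each recursive step.

\section{Preliminaries}

Two segments {\em cross} if they intersect in a single point that is interior to both. We write $\len{G}$ for the total edge length of a geometric graph $G$. On points in general position, every noncrossing graph extends to a triangulation. Consequently, every noncrossing forest extends to a noncrossing spanning tree.

We reduce from an auxiliary problem that we call {\em layered selection}. An instance has {\em layers} $1,\dots,k$. Each layer is a list of {\em groups}, and each group is a list of one, two, or three {\em options}. We denote option $i$ of group $j$ in layer $t$ by $(t,j,i)$. The {\em entry order} of a layer sorts its options lexicographically by $(j,i)$, and the {\em exit order} sorts them by $(j,-i)$. The instance also has a set of {\em conflicts} $(\alpha,\beta)$, where $\alpha$ is an option of some layer and $\beta$ is an option of the next layer. We require the conflicts to have no {\em inversion}: there are no two conflicts $(\alpha,\beta)$ and $(\alpha',\beta')$ such that $\alpha$ is strictly before $\alpha'$ in the exit order and $\beta$ is strictly after $\beta'$ in the entry order. The instance is {\em solvable} if one can select an option from every group so that no two selected options conflict.

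\begin{lemma}\label{selection-lemma}
Deciding whether an instance of layered selection is solvable is NP-hard.
\end{lemma}
\begin{proof}
De Berg and Khosravi \cite{deBerg2012} proved that satisfiability is NP-hard for formulas given with the following drawing. Each clause has at most three literals, all positive or all negative. Variables and clauses are pairwise disjoint horizontal segments. The variables lie on the $x$-axis, the positive clauses above it, and the negative clauses below it. Each clause is joined to each of its variables by a vertical {\em leg} that meets nothing else.

Take the horizontal lines that contain a variable or a clause, from bottom to top, as the layers. They cut the legs into {\em pieces}. The groups of a layer are, from left to right, the variables, the clauses, and the interior points of legs on its line. Each option {\em claims} some of the pieces that touch its group:
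\begin{itemize}
\item A variable has an option {\em false}, which claims all such pieces above it, and an option {\em true}, which claims all those below it.
\item A clause has one option for each leg, which claims the piece of that leg.
\item An interior point of a leg has two options, one for each of the two pieces.
\end{itemize}
Every piece is claimed by exactly two options, and we declare them to be in conflict. Between two consecutive lines, the order of the pieces agrees with the order of their groups on both lines. Only in a clause do different options claim pieces on the same side. All legs of a clause leave on one side, so we can number its options to avoid inversions.

Suppose the formula has a satisfying assignment. Select its truth values, and in each clause select a true literal. At interior points of a leg, claim the piece toward the variable if the literal is true, and the piece toward the clause otherwise. No piece is claimed by two selected options.

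Conversely, take a selection without conflicts, and consider the leg selected by a clause. One after another, the interior points of this leg are forced to claim the piece toward the variable. Hence the selected option of the variable does not claim the last piece, which means that the literal is true.
\end{proof}

\section{Hardness of the two problems}

This section proves Theorems~\ref{tree-thr} and~\ref{tri-thr}. Fix an instance of layered selection, and let $N\geqslant2$ bound both $k$ and the number of groups in a layer. Put
\[
K=2N^2+1,\qquad f(j)=Kj+j^2,\qquad W=9f(N)+13.
\]
For $i,j\in\{0,\dots,N\}$, dividing $f(i)+f(j)$ by $K$ gives quotient $i+j$ and remainder $i^2+j^2$. Thus, for indices in this range,
\begin{equation}\label{sidon}
f(i)+f(j)=f(i')+f(j')\quad\Longrightarrow\quad\{i,j\}=\{i',j'\}.
\end{equation}

Put $\eta=N^{-C}$, where $C$ is a large integer constant. We write $O^*(z)$ for a number of absolute value at most $N^{\kappa}z$, where $\kappa$ is an absolute constant that does not depend on $C$. We use finitely many such estimates, and choose $C$ so large that every term $O^*(\eta)$ below has absolute value less than $1/100$.

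\subsection{The construction}

\paragraph{The zigzag.} Put $\sigma_t=(-1)^t$, and define the {\em corners} $c_t=(\sigma_t,f(t))$ for $-1\leqslant t\leqslant k+1$. For $0\leqslant t\leqslant k+1$ let $y=\ell_t(x)$ be the line through $c_{t-1}$ and $c_t$. We measure the height of a point relative to this line on a coarse and on a fine scale:
\[
\psi_t(x,y)=\sigma_t\,(y-\ell_t(x)),\qquad \varphi_t=\psi_t/\eta^2.
\]
For $0\leqslant t\leqslant k$ we have
\begin{equation}\label{frame}
\psi_t+\psi_{t+1}=(K+2t)(\sigma_t-x),
\end{equation}
because both sides are affine functions of $x$ alone and they agree at $x=\pm1$. Hence $(X,Y)=(\varphi_t,\varphi_{t+1})$ is an affine coordinate system with origin $c_t$. We call it the {\em frame} of $c_t$. A point with frame coordinates $O^*(1)$ is at distance $O^*(\eta^2)$ from $c_t$. Affine changes of coordinates preserve crossings, so we may check crossings in any such system.

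\paragraph{Anchors.} For an option $\alpha=(t,j,i)$ put
\[
u(\alpha)=9f(j)+3i,\qquad v(\alpha)=9f(j)-3i.
\]
These numbers are multiples of $3$ in $[6,W-4]$. Within a layer, $u$ is strictly increasing in the entry order and $v$ is strictly increasing in the exit order. For $0\leqslant t\leqslant k$ we place the following {\em anchors at $c_t$}, given in the frame of $c_t$. Layers $0$ and $k+1$ are regarded as empty.
\begin{itemize}
\item An {\em exit anchor} $b(\alpha)=(v(\alpha),Y_\alpha)$ for every option $\alpha$ of layer $t$.
\item An {\em entry anchor} $a(\beta)=(X_\beta,u(\beta))$ for every option $\beta$ of layer $t+1$.
\item A {\em low guard} $(1,1)$ and a {\em high guard} $(W,W)$.
\end{itemize}
To define $Y_\alpha$, let $U=\{u(\beta):(\alpha,\beta)\text{ is a conflict}\}$. If $\sigma_t=1$, put $Y_\alpha=\min U-2$, or $Y_\alpha=W-3$ when $U$ is empty. If $\sigma_t=-1$, put $Y_\alpha=\max U+1$, or $Y_\alpha=4$ when $U$ is empty. Define $X_\beta$ by the same rule from the set $\{v(\alpha):(\alpha,\beta)\text{ is a conflict}\}$. Then, for all options $\alpha$ of layer $t$ and $\beta$ of layer $t+1$,
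\begin{equation}\label{depth}
\begin{aligned}
\sigma_t(u(\beta)-Y_\alpha)>0&\iff \sigma_t(u(\beta)-u(\beta'))\geqslant0\text{ for some conflict }(\alpha,\beta'),\\
\sigma_t(v(\alpha)-X_\beta)>0&\iff \sigma_t(v(\alpha)-v(\alpha'))\geqslant0\text{ for some conflict }(\alpha',\beta).
\end{aligned}
\end{equation}
The numbers $X_\beta$ and $Y_\alpha$ lie in $[4,W-3]$. Like the coordinates of the guards, they are congruent to $1$ modulo $3$. Every anchor has $x=-1+O^*(\eta^2)$ or $x=1+O^*(\eta^2)$, and we call it {\em left} or {\em right} accordingly.

\paragraph{Terminals.} Put $g=\eta/4$. Let $h$ be an affine function such that $(x,h)$ is a coordinate system. The {\em comb} of $h$ consists of the following points, called {\em teeth}, in these coordinates:
\[
\left(-\eta,\ (l+\tfrac14)g\right)\quad\text{and}\quad\left(\eta,\ (l-\tfrac14)g\right),\qquad l\in\mathbb{Z},\ |l|\leqslant 9W.
\]
Each layer $t\in\{1,\dots,k\}$ gets one {\em coarse comb}, with $h=\psi_t$. Each group $j$ of that layer gets a {\em fine comb}, with $h=\varphi_t-9f(j)$. The teeth of these combs are the {\em terminals of layer $t$}. They all have $\psi_t=O^*(\eta)$. The fine teeth have $\psi_t=O^*(\eta^2)$, so they lie in the central gap of the coarse comb. The total number of anchors and terminals is $O^*(1)$.

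\medskip
A {\em link} is a segment from a terminal to an anchor. An anchor is {\em far} for a terminal if they lie on opposite sides of $x=0$. A {\em far assignment} chooses for every terminal one link to a far anchor. Several terminals may use the same anchor.

\subsection{Analysis of the construction}

The first lemma shows that crossings near the corners represent conflicts.

\begin{lemma}\label{corner-lemma}
Let $e$ link a terminal of layer $t$ to an exit anchor or guard $r$ at $c_t$. Let $e'$ link a terminal of layer $t+1$ to an entry anchor or guard $r'\neq r$ at $c_t$. If $r=b(\alpha)$ and $r'=a(\beta)$ for a conflict $(\alpha,\beta)$, then $e$ and $e'$ cross. Otherwise they are disjoint.
\end{lemma}
\begin{proof}
Write $r=(X,Y)$ and $r'=(X',Y')$ in the frame of $c_t$. The integers $X-X'$ and $Y'-Y$ are nonzero. This follows from the ranges of the coordinates if a guard is involved, and from their residues modulo $3$ otherwise.

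By \eqref{frame}, the terminal of $e$ has frame coordinates $\eta^{-2}\big(O^*(\eta),\,\sigma_t(K+2t)+O^*(\eta)\big)$. The same holds for the terminal of $e'$ with the coordinates swapped. Thus the links can be parametrized as
\[
r+\lambda\,(O^*(\eta),\sigma_t)\qquad\text{and}\qquad r'+\mu\,(\sigma_t,O^*(\eta)),
\]
where each parameter runs from $0$ to at least $\eta^{-2}$. The supporting lines meet at $\lambda=\sigma_t(Y'-Y)+O^*(\eta)$ and $\mu=\sigma_t(X-X')+O^*(\eta)$. Therefore the links cross if
\begin{equation}\label{cross}
\sigma_t(Y'-Y)>0\quad\text{and}\quad\sigma_t(X-X')>0,
\end{equation}
and they are disjoint otherwise.

If $r$ or $r'$ is a guard, then $Y'-Y$ and $X-X'$ have opposite signs, so \eqref{cross} fails. Now let $r=b(\alpha)$ and $r'=a(\beta)$. If $(\alpha,\beta)$ is a conflict, then \eqref{cross} follows from \eqref{depth}. Suppose that it is not a conflict and that \eqref{cross} holds. Then the conflicts $(\alpha,\beta')$ and $(\alpha',\beta)$ given by \eqref{depth} have $\beta'\neq\beta$ and $\alpha'\neq\alpha$. So $v(\alpha)-v(\alpha')$ and $u(\beta')-u(\beta)$ are nonzero and have opposite signs. This is an inversion, a contradiction.
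\end{proof}

The next lemma is the heart of the reduction. It says that a comb forces two anchors to be almost symmetric about its center.

\begin{lemma}\label{comb-lemma}
Consider a noncrossing far assignment and one of our combs, with function $h$. Suppose that a terminal $p$ with $|h(p)|\leqslant g$ is linked to an anchor $r$ with $|h(r)|\leqslant W$. Then some tooth of this comb, on the other side of $x=0$ from $p$, is linked to an anchor $r'$ with $|h(r)+h(r')|<2/5$.
\end{lemma}
\begin{proof}
We use the coordinates $(x,h)$. The comb is symmetric about the origin, so we may assume that $p$ lies on $x=-\eta$. The link $e=pr$ has slope $s=h(r)+O^*(\eta)$, and hence $|s|\leqslant W+1$.

Let $p'$ be the tooth on $x=-\eta$ with $2g\leqslant h(p')-h(p)<3g$, and let $e'$ be its link. Both $e$ and $e'$ reach $x=1/2$. They do not cross, so $e'$ is not below $e$ there. By linearity, at $x=\eta$ the link $e'$ is above $e$ by at least
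\[
2g\cdot\frac{1/2-\eta}{1/2+\eta}>g.
\]
The height of $e$ at $x=\eta$ has absolute value at most $g+2\eta(W+1)=(8W+9)g$, which is well within the range of the comb. Thus some tooth $q$ on $x=\eta$ is above $e$ by an amount in $(0,g]$. This tooth is strictly between $e$ and $e'$.

Let $qr'$ be the link of $q$, and let $s'$ be its slope. It crosses neither $e$ nor $e'$, so at $x=-\eta$ it is above $e$ by an amount in $[0,3g)$. Therefore $|s-s'|\leqslant 3g/(2\eta)=3/8$. Since $h(q)=O^*(\eta)$ and $s'=O^*(1)$, we have $h(r')=-s'+O^*(\eta)$. It follows that $|h(r)+h(r')|\leqslant 3/8+O^*(\eta)<2/5$.
\end{proof}

We apply Lemma~\ref{comb-lemma} twice. The coarse comb determines the corners that are used, and then a fine comb determines the anchors.

\begin{lemma}\label{sound-lemma}
If there is a noncrossing far assignment, then the instance is solvable.
\end{lemma}
\begin{proof}
Let $p$ be any fine tooth of layer $t$, and let it be linked to an anchor $r$ at $c_i$. We have $|\psi_t(p)|\leqslant g$ and $|\psi_t(r)|\leqslant f(N)+O^*(\eta^2)\leqslant W$. Lemma~\ref{comb-lemma}, applied to the coarse comb, gives an anchor $r'$ at a corner $c_{i'}$ on the other side with $|\psi_t(r)+\psi_t(r')|<2/5$. On the other hand,
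\[
\psi_t(r)+\psi_t(r')=\sigma_t\big(f(i)+f(i')-f(t-1)-f(t)\big)+O^*(\eta^2).
\]
The integer in parentheses must be zero, and \eqref{sidon} gives $\{i,i'\}=\{t-1,t\}$. So every fine tooth of layer $t$ is linked to an anchor at $c_{t-1}$ or $c_t$. On these anchors $\varphi_t$ takes integer values in $[1,W]$.

Now apply Lemma~\ref{comb-lemma} to the fine comb of group $j$, taking for $p$ one of its teeth with $l=0$. We obtain an anchor $a$ at $c_{t-1}$ and an anchor $b$ at $c_t$, both linked to teeth of this comb. By integrality,
\[
\varphi_t(a)+\varphi_t(b)=18f(j).
\]
Each summand is $0$ or $1$ modulo $3$, so both are $0$. Thus $a$ is the entry anchor of an option $(t,j',i')$ and $b$ is the exit anchor of an option $(t,j'',i'')$. The equation becomes
\[
9f(j')+9f(j'')+3(i'-i'')=18f(j).
\]
Reducing modulo $9$ gives $i'=i''$, and then \eqref{sidon} gives $j'=j''=j$. Hence $a$ and $b$ belong to one option of group $j$, and we select it. By Lemma~\ref{corner-lemma}, a conflict between two selected options would produce a crossing in the assignment.
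\end{proof}

For the converse we give every terminal two links. The second link is needed only for triangulations.

\begin{lemma}\label{complete-lemma}
If the instance is solvable, then every terminal can be linked to one left and one right anchor so that any two links without a common endpoint are disjoint.
\end{lemma}
\begin{proof}
Fix a selection without conflicts. Partition the terminals of layer $t$ into {\em bundles}, in this order: the coarse teeth with $\psi_t<0$, the fine combs of groups $1,2,\dots$, and the coarse teeth with $\psi_t>0$. Link the first bundle to the low guards at $c_{t-1}$ and $c_t$, and the last bundle to the high guards at these corners. Link the fine comb of each group to $a(\alpha)$ and $b(\alpha)$, where $\alpha$ is the selected option of the group.

In the coordinates $(x,h)$ of a comb, all links of that comb have slope $s+O^*(\eta)$ for one integer $s$. Indeed, $s=0$ for a coarse comb, and $s=-3i\sigma_t$ for a fine comb with selected option $(t,j,i)$. Thus, on the strip $|x|\leqslant\eta$, the supporting line of a link differs in height by $O^*(\eta^2)$ from its {\em ideal line}, which is the line of slope $s$ through its tooth. Take two links without a common endpoint. There are three cases.

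(i) {\em The links belong to the same bundle.} They have different teeth and go to opposite sides, so they can meet only in the strip. Since $\eta=4g$, the ideal lines of the comb meet $x=0$ at the heights $(l+4s+\frac14)g$ and $(l-4s-\frac14)g$. The ideal lines of different teeth are therefore parallel and at least $g/2=\eta/8$ apart. Hence the links are disjoint.

(ii) {\em The links belong to different bundles of layer $t$.} We use the coordinates $(x,\varphi_t)$. On the strip, the supporting lines of the first bundle have $\varphi_t<-1/(20\eta)$, those of group $j$ have $\varphi_t=9f(j)+O^*(\eta)$, and those of the last bundle have $\varphi_t>1/(20\eta)>W$. So throughout the strip the two supporting lines are strictly ordered like their bundles. This settles the case in which the links go to opposite sides.

Suppose that they go to the same side. Their common $x$-range has one end in the strip and the other at the $x$-coordinate of one of the two anchors. The slopes are $O^*(1/\eta)$, and the $x$-coordinates of the anchors differ by $O^*(\eta^2)$. Thus, at the latter end, each link has the height of its own anchor up to $O^*(\eta)$. The heights of the anchors are distinct integers, again ordered like the bundles. The links have the same strict order at both ends, so they are disjoint.

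(iii) {\em The links belong to different layers.} If their anchors are at the same corner, then they are disjoint by Lemma~\ref{corner-lemma}. Otherwise we compare $y$-coordinates. Up to $O^*(\eta)$, a link from layer $t$ to an anchor at $c_i$ spans the interval between $(f(t-1)+f(t))/2$ and $f(i)$. Two such intervals with different layers and different corners are at least $1$ apart.
\end{proof}

\subsection{From assignments to lengths}

\paragraph{The point set.} Anchors and terminals have rational coordinates whose numerators and denominators are polynomially bounded in $N$. Hence every nonzero distance from one of them to another, or to a line through two others, is at least inverse polynomial. So there is $\rho\leqslant\eta^2$, with $1/\rho$ polynomial in $N$, such that moving endpoints by at most $\rho$ keeps crossing links crossing and disjoint links disjoint.

Let $m$ be the number of terminals, and let $M\geqslant\eta^{-2}$ be an integer, polynomial in $N$, to be fixed later. We obtain $P$ in three steps.
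\begin{enumerate}
\item Replace each terminal $p$ by the $M$ {\em copies} $p+(0,i\rho/(2M))$, where $1\leqslant i\leqslant M$. Together with the anchors, this gives $n=Mm+O^*(1)$ points.
\item Move the points one at a time, each by at most $\eta\rho/M$, to distinct points of a grid in general position. It suffices that each allowed disk contains an $n^2\times n^2$ subgrid, because the earlier points span fewer than $n^2$ lines and these cannot cover the subgrid. A grid of inverse polynomial spacing is fine enough.
\item Multiply all $y$-coordinates by $\eta^2$. This preserves crossings, and now the length of any edge is the difference of its $x$-coordinates up to $O^*(\eta^2)$.
\end{enumerate}
The construction takes polynomial time. A uniform scaling makes all coordinates polynomially bounded integers; we state lengths before this scaling.

\begin{lemma}\label{graph-lemma}
The set $P$ has the following properties.
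\begin{enumerate}
\item[(a)] Edges from copies of one terminal to left anchors do not cross edges from copies of the same terminal to right anchors.
\item[(b)] If the instance is solvable, then some noncrossing graph on $P$ joins every copy to one left and one right anchor.
\item[(c)] If the instance is not solvable, then every noncrossing graph on $P$ has a {\em bad} terminal, none of whose copies is adjacent to a far anchor.
\end{enumerate}
\end{lemma}
\begin{proof}
After step 2, two copies of a terminal differ by at least $\rho/(4M)$ in $y$ and by at most $2\eta\rho/M$ in $x$. Over the $y$-range of the construction, the line through them stays within $O^*(\eta)$ of $x=0$. It therefore separates the left anchors from the right anchors, which proves (a).

For (b), give every copy the two links of its terminal from Lemma~\ref{complete-lemma}. Links without a common endpoint remain disjoint, and edges with a common anchor cannot cross. The remaining pairs are covered by (a).

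For (c), suppose that no terminal is bad. Choose for each terminal an edge from one of its copies to a far anchor. By the choice of $\rho$, the corresponding links form a noncrossing far assignment. This contradicts Lemma~\ref{sound-lemma}.
\end{proof}

In the two proofs below, terms $O^*(1)$ are absorbed by $O^*(\eta^2M)$.

\begin{proof}[Proof of Theorem~\ref{tree-thr}]
An edge from a copy to a far anchor has length $1+\eta+O^*(\eta^2)$. Any other edge at a copy has length at most $1-\eta+O^*(\eta^2)$.

If the instance is solvable, then the edges to far anchors in Lemma~\ref{graph-lemma}(b) form a noncrossing forest. Extending it to a spanning tree gives
\[
\OPT\geqslant (1+\eta)Mm+O^*(\eta^2M).
\]
If the instance is not solvable, root an optimal tree at an anchor and charge each edge to its child. The anchors are charged $O^*(1)$ in total. None of the $M$ copies of a bad terminal is charged an edge to a far anchor. Thus
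\[
\OPT\leqslant (1+\eta)Mm-2\eta M+O^*(\eta^2M).
\]
The two bounds differ by at least $\eta M$, and both are at most $3Mm$. The relative gap is at least $\eta/(3m)$, which does not depend on $M$. Choose $M$, polynomial in $N$, so that $n^{-\delta}<\eta/(6m)$. Then the length of a $(1-n^{-\delta})$-approximate tree, evaluated to inverse polynomial precision, decides solvability. The theorem follows from Lemma~\ref{selection-lemma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tri-thr}]
If the instance is solvable, extend the graph of Lemma~\ref{graph-lemma}(b) to a triangulation. This gives
\[
\OPT\geqslant 2Mm+O^*(\eta^2M).
\]
Suppose that the instance is not solvable, and take any triangulation. Its edges between anchors have total length $O^*(1)$. It has at most $3n$ edges between copies, each of length $O^*(\eta)$, and these contribute $O^*(\eta M)$.

Call a copy {\em exceptional} if it is adjacent to two anchors on the same side. Three copies of one terminal cannot all be adjacent to the same two such anchors. Otherwise, take these six edges and join the three copies to an anchor on the other side. By Lemma~\ref{graph-lemma}(a), this would be a plane drawing of $K_{3,3}$. Hence there are $O^*(1)$ exceptional copies, and their edges to anchors have total length $O^*(1)$.

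For any other copy, the edges to anchors have total length at most $2+O^*(\eta^2)$. If its terminal is bad, then they have total length at most $1$. Therefore
\[
\OPT\leqslant 2Mm-M+O^*(\eta M).
\]
Again the two bounds differ by at least $\eta M$ and are at most $3Mm$, and we conclude as before.
\end{proof}

\section{An approximation scheme}

This section proves Theorem~\ref{scheme-thr}. Assume that $P$ has diameter $1$ and distinct $x$-coordinates. By the triangle inequality, one of the stars centered at the points of a diametral pair has length at least $n/2$ \cite{Alon1995,Dumitrescu2010}. Hence $\OPT\geqslant n/2$ for both problems. Call a set of edges {\em feasible} if it is noncrossing and, for Max-NC-ST, also acyclic. Every feasible set extends to a solution, so it suffices to find one of length at least $\OPT-\varepsilon n/2$.

Let $R$ be a noncrossing set of edges. From every endpoint draw vertical walls up and down until they hit $R$, or to infinity. This divides the plane into $O(|R|+1)$ open {\em cells}. For a set $A$ of cells, let $E_A$ be the set of edges on $P$ that are not in $R$, do not cross $R$, and meet only cells of $A$. For disjoint sets of cells $A$ and $B$ we have two facts.
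\begin{itemize}
\item No edge of $E_A$ crosses an edge of $E_B$. Otherwise both edges would lie in one cell just to the right of the crossing.
\item At most $2|R|$ points are incident to both $E_A$ and $E_B$. Indeed, a point of $P$ that is not an endpoint of $R$ lies inside a cell.
\end{itemize}
The following lemma is a version of the cheap balanced cuts of \cite{Adamaszek2019}.

\begin{lemma}\label{split-lemma}
There is a constant $\kappa$ such that the following holds. For every nonempty noncrossing edge set $F$ and every integer $r\geqslant1$, there are a set $R\subseteq F$ of at most $r$ edges and disjoint sets $A,B$ of its cells with
\[
|F\cap E_A|,\ |F\cap E_B|\leqslant\tfrac23|F|\qquad\text{and}\qquad |F\setminus(E_A\cup E_B)|\leqslant r+\kappa|F|\log n/\sqrt r.
\]
\end{lemma}
\begin{proof}
Form $R$ by $r$ independent uniform draws from $F$. A cell is determined by at most two edges of $F$ and at most two points of $P$, so there are $O(n^4)$ possible cells. A possible cell that meets a fraction $\theta$ of $F$ occurs only if all draws miss it, which has probability at most $e^{-\theta r}$. By the union bound, for some $R$ every cell meets $O(|F|\log n/r)$ edges of $F$.

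Join two cells if they share a wall; this graph is planar. Assign each edge of $F\setminus R$ to one cell that it meets, and weight each cell by the number of its assigned edges. By the planar separator theorem \cite{Lipton1979}, the cells can be partitioned into sets $A,B,S$ such that $|S|=O(\sqrt r)$, no cell of $A$ is adjacent to a cell of $B$, and each of $A$ and $B$ has at most two thirds of the weight. An edge of $F\setminus R$ passes through a path of cells. Thus it belongs to $E_A\cup E_B$ unless it meets a cell of $S$, and the bounds follow.
\end{proof}

\paragraph{Algorithm.} Fix the parameters
\[
D=\lceil\log_{3/2}(3n)\rceil,\qquad\gamma=\frac{\varepsilon}{6D},\qquad r=\left\lceil(2\kappa\log n/\gamma)^2\right\rceil,\qquad m_0=\lceil6r/\gamma\rceil.
\]
For a set $E$ of edges and an integer $d\geqslant0$, the procedure $\textsc{Solve}(E,d)$ returns the longest of the following feasible subsets of $E$.
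\begin{enumerate}
\item All feasible subsets with at most $m_0$ edges.
\item If $d>0$, the union of $\textsc{Solve}(E\cap E_A,d-1)$ and $\textsc{Solve}(E\cap E_B,d-1)$, for every noncrossing set $R$ of at most $r$ edges and all disjoint sets $A,B$ of its cells. For Max-NC-ST we replace the union by a spanning forest of it. This deletes at most $2r$ edges, because the two forests share at most $2r$ vertices.
\end{enumerate}
We call $\textsc{Solve}$ with all edges on $P$ and $d=D$, and extend the result to a solution.

\paragraph{Running time.} Each call examines $n^{O(m_0)}$ small sets and makes $n^{O(r)}$ recursive calls. The total time is $n^{O(m_0+rD)}=n^{O(\varepsilon^{-3}\log^5n)}$.

\subsection{Analysis of the approximation ratio}

\begin{lemma}\label{ratio-lemma}
If $F\subseteq E$ is feasible and $|F|\leqslant(3/2)^d$, then $\textup{\textsc{Solve}}(E,d)$ has length at least $\len{F}-d\gamma|F|$.
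\end{lemma}
\begin{proof}
If $|F|\leqslant m_0$, then $F$ itself is examined. Otherwise $d>0$, and we consider the sets $R,A,B$ of Lemma~\ref{split-lemma}. By induction, the two recursive calls together lose at most $(d-1)\gamma|F|$ relative to $F\cap E_A$ and $F\cap E_B$. Every edge has length at most $1$. So the rest of $F$ and the deleted edges account for a further loss of at most
\[
3r+\kappa|F|\log n/\sqrt r\leqslant\gamma|F|.\qedhere
\]
\end{proof}

An optimal solution has at most $3n$ edges. By Lemma~\ref{ratio-lemma}, the algorithm loses at most $3nD\gamma=\varepsilon n/2\leqslant\varepsilon\cdot\OPT$. The lemma holds for arbitrary edge weights in $[0,1]$. We can therefore avoid comparing sums of square roots by rounding lengths down to multiples of $\varepsilon/12$ and running the algorithm with $\varepsilon/2$. This completes the proof of Theorem~\ref{scheme-thr}.

\section{Conclusions}

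The longest noncrossing spanning tree and the maximum weight triangulation are strongly NP-hard, and both can be approximated within any fixed ratio below $1$ in quasi-polynomial time. We do not know whether they admit polynomial-time approximation schemes.

Alon \etal~\cite{Alon1995} also conjectured hardness for the longest noncrossing perfect matching and Hamiltonian path. Our reduction does not cover these problems, because it relies on many terminals sharing one anchor. It would be interesting to find an analogue of the comb for structures of bounded degree.

\end{document}
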